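\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions and notation}
\newtheorem*{aiuse}{Use of AI}
\numberwithin{equation}{section}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ee}{\mathrm e}

\title[Enomoto's counterexample]
{A short proof of Enomoto's counterexample\\
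to the periodicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enomoto disproved the periodicity conjecture with a $36$-dimensional
algebra that is not periodic although its simple modules have period four.
We give a short proof of this theorem. One linear form on the path algebra
yields both the dimension and the socle, and after that no differential has
to be evaluated on a basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Write $\Omega_A$ for the syzygy operator of a finite-dimensional algebra
$A$ over a field $k$. If a module $X$ is isomorphic to $\Omega_A^n(X)$ for
some $n>0$, one calls $X$ \emph{periodic} and the smallest such $n$ its
\emph{period}. One calls $A$ a \emph{periodic algebra} if it is a periodic
module over $A^{\ee}=A\otimes_kA^{\op}$. A weaker requirement is that
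\[
 \Omega_{A^{\ee}}^n(A)\cong{}_1A_\varphi
\]
for some $n>0$, where ${}_1A_\varphi$ is the regular bimodule with its right
action twisted by a $k$-algebra automorphism $\varphi$. In that case $A$ is
\emph{twisted periodic}. The two notions were expected to agree.

\begin{conjecture}[Periodicity conjecture \cite{CDIM,ESConjecture}]
\label{conj:periodicity}
For finite-dimensional algebras, twisted periodicity implies periodicity.
\end{conjecture}

Enomoto \cite{Enomoto} refuted this using a family of algebras
$\Lambda(q)$, $q\in k^\times$, whose definition we recall in
Section~\ref{sec:algebra}. The purpose of this note is to give a simpler
proof of that result, \cite[Theorem~A]{Enomoto}.

\begin{theoremA}[= Theorem~\ref{thm:main}]
Suppose that $k$ is algebraically closed and that $q\in k^\times$ is not a
root of unity. Then $\Lambda(q)$ is a twisted periodic algebra of dimension
$36$, all of its simple right modules have period four, and it is not
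periodic. Hence Conjecture~\ref{conj:periodicity} fails.
\end{theoremA}

The algebra, its basis and the two resolutions below are Enomoto's, up to
rescaling, and so are the identities showing that the basis spans. What we
replace are the three verifications that make up most of \cite{Enomoto}.
\begin{enumerate}
\item There, linear independence is proved by building a twelve-dimensional
representation and testing the relations on its basis vectors. We use a
linear form instead, and check four equalities of scalars. The same form
also gives the socle.
\item There, the resolution of a simple module is shown to be exact by
finding thirteen independent vectors in the image of one differential and
eleven in the image of the next. We need neither list. The first of these
differentials is the matrix of defining relations, the kernel of the second
is the socle, and the Euler characteristic does the rest.
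\item There, the nonperiodic module requires a third rank computation, with
ten vectors. Here Nakayama's lemma takes its place.
\end{enumerate}
Apart from basic facts on finite-dimensional algebras, the only result we
quote is the theorem of Green--Snashall--Solberg \cite{GSS} that leads from
periodic simple modules to twisted periodicity. It plays the same role in
\cite{Enomoto}.

\begin{remark}
The tools are well known. A linear form supported on the socle paths is the
usual means of showing that a weighted surface algebra, such as
$\Lambda(1)$, is symmetric \cite{ESSurface}. We define such a form on the
path algebra, before a basis of the quotient is known. The description of
the second syzygy of a simple module by relations is classical; see
\cite{ButlerKing}. Complexes of the shape used in
Section~\ref{sec:simples} are familiar from selfinjective Jacobian algebras
\cite{HerschendIyama}. Families of modules on which $\Omega^2$ rescales a
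parameter occur in \cite{Erdmann}.

Bobi\'nski--Hartung--Schr\"oer \cite[Section~6]{BHS} show that $\Lambda(q)$
is a generalized Jacobian algebra: removing arrows from the left and from
the right of its relations produces equivalent matrices. Our identity
\eqref{eq:factorization} is a form of this symmetry. They prove that
generalized Jacobian algebras are $E$-symmetric, and connected
nonsemisimple selfinjective $E$-symmetric algebras are twisted periodic by
\cite[Section~5]{BS}. Once selfinjectivity is known, this gives another
route to twisted periodicity, through Auslander--Reiten theory. We do not
use these results.
\end{remark}

\begin{organization}
The linear form is introduced in Section~\ref{sec:algebra}. The simple
modules are treated in Section~\ref{sec:simples}, and the proof of
Theorem~A is completed in Section~\ref{sec:nonperiodic}.
\end{organization}

\begin{conventions}
The field $k$ is algebraically closed, and $q\in k^\times$ is arbitrary
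until Theorem~\ref{thm:main}. We work with right modules, compose paths
from left to right, and read vertex indices modulo $3$. Dimensions are
taken over $k$, and $\Omega$ means $\Omega_{\Lambda(q)}$.
\end{conventions}

\begin{aiuse}
This note was written by the AI model Claude. Its proofs have not been
checked by computer algebra or by a proof assistant.
\end{aiuse}

\section{The algebra and its Frobenius form}
\label{sec:algebra}

In this section we find the dimension and the socle of the algebra. Consider
the quiver $Q$ with arrows $\alpha_i,\beta_i\colon i\to i+1$:
\[
\begin{tikzcd}[column sep=3em,row sep=4em]
 & 2 \arrow[dr,shift left=.7ex,"\alpha_2"]
     \arrow[dr,shift right=.7ex,"\beta_2"'] & \\
 1 \arrow[ur,shift left=.7ex,"\alpha_1"]
   \arrow[ur,shift right=.7ex,"\beta_1"']
 && 3 \arrow[ll,shift left=.7ex,"\alpha_3"]
      \arrow[ll,shift right=.7ex,"\beta_3"']
\end{tikzcd}
\]
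Put $a=\alpha_1+\alpha_2+\alpha_3$ and $b=\beta_1+\beta_2+\beta_3$. Then
$e_ia=\alpha_i=ae_{i+1}$ and $e_ib=\beta_i=be_{i+1}$, and the paths starting
at $i$ are the elements $e_iw$, where $w$ is a word in $a$ and $b$. Set
$q_1=q$ and $q_2=q_3=1$. Let $I$ be the ideal of $kQ$ generated by
\begin{equation}
 \rho_i=e_i(q_ia^2-babab),\qquad
 \sigma_i=e_i(b^2-q_i\,ababa),\qquad
 e_ia^2b,\qquad e_ib^2a
 \label{eq:relations}
\end{equation}
for $i=1,2,3$. Enomoto's algebra is $\Lambda=\Lambda(q)=kQ/I$; our $q_i$ is
called $\varepsilon_i$ in \cite{Enomoto}. Write $P_i=e_i\Lambda$ and
$\omega_i=e_ia^3\in P_i$.

In $\Lambda$ we have $a^2b=b^2a=0$, so $b\rho_i=0$ and $a\sigma_i=0$ give
two more zero relations:
\begin{equation}
 a^2b=b^2a=ba^2=ab^2=0.
 \label{eq:zero}
\end{equation}
From $\rho_ia=0$, $a\rho_{i+1}=0$ and $\sigma_ib=0$ we get, in turn,
\begin{equation}
 e_i(ba)^3=q_i\omega_i,\qquad
 e_i(ab)^3=q_{i+1}\omega_i,\qquad
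 e_ib^3=q_iq_{i+1}\omega_i.
 \label{eq:cubes}
\end{equation}
Being a multiple of both $e_ia^3$ and $e_ib^3$, the element $\omega_i$ is
annihilated on either side by $a$ and $b$, by \eqref{eq:zero}.

Call a word \emph{alternating} if it contains neither $a^2$ nor $b^2$. Let
$B$ be the set of twelve words consisting of the empty word $1$, the ten
alternating words of lengths one to five, and $(ab)^3$.

\begin{proposition}
\label{prop:basis}
The ideal $I$ is admissible, and the elements $e_iw$ with $w\in B$ form a
basis of $P_i$. Moreover,
\begin{equation}
 \{x\in P_i\mid ax=bx=0\}=k\omega_i\ne0.
 \label{eq:socle}
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Spanning.}
A word that is neither alternating nor a power of one letter vanishes by
\eqref{eq:zero}. Alternating words of length greater than six, and powers
of a letter with exponent greater than three, vanish by \eqref{eq:cubes}
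because $\omega_ia=\omega_ib=0$. In particular all paths of length seven
vanish, so $I$ is admissible. The only words outside $B$ that remain are
$a^2$, $b^2$, $a^3$, $b^3$ and $(ba)^3$, and \eqref{eq:relations} and
\eqref{eq:cubes} rewrite their paths as multiples of elements of $e_iB$.

\medskip
\noindent\textbf{Step 2: The linear form.}
Guided by \eqref{eq:cubes}, define a linear form $f\colon kQ\to k$ by
\[
 f(e_ia^3)=1,\qquad f(e_i(ba)^3)=q_i,\qquad
 f(e_i(ab)^3)=q_{i+1},\qquad f(e_ib^3)=q_iq_{i+1},
\]
and $f=0$ on all other paths. We claim that $f(I)=0$. None of the four words
$a^3$, $(ba)^3$, $(ab)^3$, $b^3$ contains $a^2b$ or $b^2a$. The only way to
extend $a^2$ or $babab$ to one of them is to attach a single $a$ at one end.
The only way to extend $b^2$ or $ababa$ is to attach a single $b$. So the
claim reduces to the four equalities
\begin{align*}
 f(\rho_ia)&=q_i-q_i=0,&
 f(\sigma_ib)&=q_iq_{i+1}-q_iq_{i+1}=0,\\
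 f(a\rho_{i+1})&=q_{i+1}-q_{i+1}=0,&
 f(b\sigma_{i+1})&=q_iq_{i+1}-q_{i+1}q_i=0.
\end{align*}
Thus $f$ is defined on $\Lambda$.

For $w\in B$, let $w^*$ be the unique word in $B$ for which $w^*w$ is
alternating of length six. The map $w\mapsto w^*$ permutes $B$. A
concatenation of two alternating words is never $a^3$ or $b^3$, so for
$v,w\in B$ we have $f(w^*e_iv)\ne0$ exactly when $v=w$. Consequently, if
$x=\sum_{v\in B}c_ve_iv$ with $c_v\in k$, then $f(w^*x)$ is $c_w$ times a
nonzero scalar. Taking $x=0$ proves linear independence. If only $ax=bx=0$
is assumed, we still get $c_w=0$ whenever $w^*\ne1$, that is, whenever
$w\ne(ab)^3$. Since $e_i(ab)^3=q_{i+1}\omega_i$, this proves
\eqref{eq:socle}.
\end{proof}

Hence $\dim P_i=12$ and $\dim\Lambda=36$. As $I$ is admissible and $Q$ is
connected, $\Lambda$ is an indecomposable algebra whose radical $J$ is
generated by the arrows. Its simple modules are the one-dimensional modules
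$S_i=P_i/e_iJ$. The basis will not be needed again.

\section{Periodicity of the simple modules}
\label{sec:simples}

The resolutions of all three simple modules come from the single matrix
\[
 M=\begin{bmatrix}a&-baba\\-abab&b\end{bmatrix},
\]
through which the relations factor on both sides. Namely, over $kQ$ we have
\begin{equation}
 e_i\begin{bmatrix}q_ia&b\end{bmatrix}M
 =\begin{bmatrix}\rho_i&\sigma_i\end{bmatrix},
 \qquad
 e_iM\begin{bmatrix}q_ia\\b\end{bmatrix}
 =\begin{bmatrix}\rho_i\\\sigma_i\end{bmatrix}.
 \label{eq:factorization}
\end{equation}
Left multiplication by a word of length one or four maps $P_{j+1}$ to
$P_j$. We therefore obtain a sequence of right modules
\begin{equation}
 0\to k\omega_i\hookrightarrow P_i
 \xrightarrow[d_3]{\left[\begin{smallmatrix}q_{i+1}a\\b\end{smallmatrix}\right]}
 P_{i+2}^{\oplus2}
 \xrightarrow[d_2]{\ M\ }
 P_{i+1}^{\oplus2}
 \xrightarrow[d_1]{\left[\begin{smallmatrix}q_ia&b\end{smallmatrix}\right]}
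 P_i\to S_i\to0.
 \label{eq:resolution}
\end{equation}

\begin{proposition}
\label{prop:simples}
The sequence \eqref{eq:resolution} is exact, and the period of $S_i$ is four.
\end{proposition}

\begin{proof}
The first identity in \eqref{eq:factorization} gives $d_1d_2=0$, and the
second, at the vertex $i+1$, gives $d_2d_3=0$. Clearly $\im d_1=e_iJ$, and
$\ker d_3=k\omega_i$ is \eqref{eq:socle}.

To find $\ker d_1$, let $\mathfrak m$ be the arrow ideal of $kQ$. The row
$[\,q_ia\ \ b\,]$ defines an isomorphism of right $kQ$-modules
$(e_{i+1}kQ)^{\oplus2}\to e_i\mathfrak m$, which carries
$(e_{i+1}I)^{\oplus2}$ onto $e_i\mathfrak mI$. It therefore identifies
$\ker d_1$ with $e_iI/e_i\mathfrak mI$. This right module is generated by
the four relations \eqref{eq:relations} starting at $i$. The last two are
redundant: $ab^2$ and $ba^2$ lie in $I$ by \eqref{eq:zero}, so
\[
 \rho_ib\equiv q_ie_ia^2b,\qquad
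 \sigma_ia\equiv e_ib^2a\pmod{e_i\mathfrak mI}.
\]
By \eqref{eq:factorization}, the generators $\rho_i$ and $\sigma_i$
correspond to the columns of $e_{i+1}M=Me_{i+2}$. Hence $\ker d_1=\im d_2$.

So \eqref{eq:resolution} is a complex that can have homology only at
$P_{i+2}^{\oplus2}$. Its Euler characteristic is
\[
 1-12+24-24+12-1=0,
\]
so it is exact there too. The matrices have entries in $J$, which makes the
resolution minimal. Thus $\Omega^4(S_i)\cong k\omega_i\cong S_i$. By
exactness the three earlier syzygies have dimensions $11$, $13$ and $11$, so
none of them is $S_i$.
\end{proof}

The passage to bimodules is supplied by the following theorem.

\begin{theorem}[{Green--Snashall--Solberg \cite[Theorem~1.4]{GSS}}]
\label{thm:gss}
An indecomposable finite-dimensional algebra over an algebraically closed
field is twisted periodic if all of its simple right modules are periodic.
\end{theorem}

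\section{Nonperiodic modules}
\label{sec:nonperiodic}

We describe Enomoto's two-dimensional modules as cokernels. For
$\lambda\in k^\times$ put
\[
 h_\lambda=a-\lambda b,\qquad U_\lambda=P_1/h_\lambda P_2.
\]

\begin{lemma}
\label{lem:modules}
The modules $U_\lambda$ are two-dimensional and pairwise nonisomorphic.
\end{lemma}

\begin{proof}
Modulo $J^3$ we have $a^2\equiv b^2\equiv0$, and hence
$h_\lambda b\equiv ab$ and $h_\lambda a\equiv-\lambda ba$. Thus
$e_1J^2=e_1h_\lambda J+e_1J^3$, and Nakayama's lemma gives
$e_1J^2=e_1h_\lambda J=h_\lambda e_2J$. It follows that
\[
 h_\lambda P_2=k(\alpha_1-\lambda\beta_1)+e_1J^2.
\]
So the classes of $e_1$ and $\beta_1$ form a basis of $U_\lambda$. The module
determines $\lambda$, because $\alpha_1-\mu\beta_1$ annihilates $U_\lambda$
exactly when $\mu=\lambda$.
\end{proof}

\begin{proposition}
\label{prop:drift}
We have $\Omega^2(U_\lambda)\cong U_{q\lambda}$ for all
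$\lambda\in k^\times$.
\end{proposition}

\begin{proof}
Since $P_1$ and $P_2$ are indecomposable, they are the projective covers of
their nonzero quotients $U_\lambda$ and $h_\lambda P_2$. So
$\Omega^2(U_\lambda)$ is the kernel $K$ of $h_\lambda\colon P_2\to P_1$. As
$\dim P_2=\dim P_1$, we have $\dim K=\dim U_\lambda=2$.

Let $z=e_2(q\lambda a^2+b^2)\in e_2\Lambda e_1$. By \eqref{eq:cubes} we have
$e_1b^3=qe_1a^3$ and $e_2b^3=e_2a^3$. Together with \eqref{eq:zero}, this
gives
\[
 h_\lambda z=\lambda e_1(qa^3-b^3)=0,
 \qquad
 zh_{q\lambda}=q\lambda e_2(a^3-b^3)=0.
\]
Hence left multiplication by $z$ induces a homomorphism
$U_{q\lambda}\to K$. Its image contains $z$ and $zb=\omega_2\ne0$, which are
independent because they end at different vertices. Both modules have
dimension two, so the map is an isomorphism.
\end{proof}

All parts of the main theorem are now at hand.

\begin{theorem}
\label{thm:main}
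Suppose that $k$ is algebraically closed and that $q\in k^\times$ is not a
root of unity. Then $\Lambda(q)$ is a twisted periodic algebra of dimension
$36$, all of its simple right modules have period four, and it is not
periodic. Hence Conjecture~\ref{conj:periodicity} fails.
\end{theorem}

\begin{proof}
The dimension is $36$ by Proposition~\ref{prop:basis}. The simple modules
have period four by Proposition~\ref{prop:simples}, so $\Lambda$ is twisted
periodic by Theorem~\ref{thm:gss}.

Assume that $\Omega^n_{\Lambda^{\ee}}(\Lambda)\cong\Lambda$ with $n>0$. We
use the standard tensor argument, cf.\ \cite[Theorem~IV.11.19]{SY}. The
minimal bimodule resolution of $\Lambda$ splits as a complex of left
modules. Applying $U_1\otimes_\Lambda-$ therefore gives a projective
resolution of $U_1$ whose $n$th syzygy is $U_1$. Hence $U_1$ is the direct
sum of $\Omega^n(U_1)$ and a projective module, and the latter is zero
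because $\dim U_1<12$. Proposition~\ref{prop:drift} now yields
\[
 U_1\cong\Omega^{2n}(U_1)\cong U_{q^n}.
\]
By Lemma~\ref{lem:modules} this forces $q^n=1$, contrary to the hypothesis.
So $\Lambda$ is not periodic. Taking $k=\mathbb C$ and $q=2$, for example,
refutes the conjecture.
\end{proof}

\end{document}
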